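# Bounded supersaturation for stable graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h_F(n,q)$ be the least number of copies of a $k$-graph $F$ in an $n$-vertex $k$-graph with $\mathrm{ex}(n,F)+q$ edges. Let $c(n,F)$ be the least number of copies created by adding one edge to an extremal $k$-graph. Mubayi conjectured that $h_F(n,q)\ge q\,c(n,F)$ for stable non-$k$-partite $F$. For every $k\ge2$ we construct arbitrarily large such $F$ for which $h_F(n,1)$ is bounded independently of $n$, although $c(n,F)\ge n^{v(F)-O_k(1)}$. Given $\varepsilon$ and $d$, the same $F$ can be chosen to satisfy $h_F(n,q)\le n^{-d}c(n,F)$ for all $q\le n^{k-\varepsilon}$. For graphs, every chromatic number at least three occurs.

## 1. Introduction

We count copies as embeddings, which changes all counts by the same factor $|\mathrm{Aut}(F)|$. A $k$-graph $F$ is *stable* if its extremal $k$-graph is unique for large $n$, and every $F$-free $k$-graph with $(1-o(1))\mathrm{ex}(n,F)$ edges differs from it in $o(n^k)$ edges.

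Mubayi [9] proved $h_F(n,q)\ge q\,c(n,F)$ for colour-critical graphs and $q\le\delta n$. He conjectured [10] the same inequality, for fixed $q$ and large $n$, for all stable non-$k$-partite $k$-graphs. The following negative results are known.

* Ma and Yuan [7] found stable graphs of every chromatic number at least four with $h_F(n,q)\le(1-\delta)q\,c(n,F)$ for $4\le q\le\delta n$.
* Chen and Yuan [2] found non-stable graphs with $h_F(n,1)<c(n,F)$ for infinitely many $n$.
* Li, Liu, Liu and Wang [6] found, for all $k\ge 2$ and $K>1$, a stable $k$-graph with $h_F(n,q)\le K^{-1}q\,c(n,F)$ for $1\le q\le\delta n$.
* The strongest results I know are due to Zhang, Liu, Tang and Hong [13]. For $r\ge2$ and $a>3r/2-1$ they give a stable graph of chromatic number $r+1$ with $h_F(n,q)/c(n,F)=O(q^{a+4}/n^{a+5})$. Their widest range for $h_F(n,q)=o(q\,c(n,F))$ is $q=o(n^{4/3})$. For $k\ge3$ their range is $q=o(n^{k-1+\gamma})$, where their conditions force $\gamma<1/k$.

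In all these stable examples, the upper bound obtained for $h_F(n,q)$ is a positive power of $n$, even for fixed $q$. We reduce it to a constant, and we extend the range of $q$ to $n^{k-\varepsilon}$. Write $T_r(n)$ for the balanced complete $r$-partite $k$-graph.

**Theorem 1.** *Let $r>k\ge2$ or $r=k=2$. There is a constant $w=w(k,r)$ with the following property. For all $\varepsilon>0$ and $d\ge1$ there is a stable non-$k$-partite $k$-graph $F$ on $f\ge w+d$ vertices, with $\mathrm{ex}(n,F)\sim e(T_r(n))$, such that for all large $n$:*

*(a) $c(n,F)=\Omega(n^{f-w})$;*

*(b) $h_F(n,q)\le C_F$ for $1\le q\le d$, where $C_F$ does not depend on $n$;*

*(c) $h_F(n,q)\le n^{-d}\,c(n,F)$ for $1\le q\le n^{k-\varepsilon}$.*

*If $k=2$, then $\chi(F)=r+1$, and one can take $w=4$ for $r\ge4$ and $w=6$ for $r=3$.*

There is no factor $q$ in (c): an excess of $n^{k-\varepsilon}$ edges can cost far less than a single edge added to the extremal $k$-graph.

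Part (b) has the least possible order of magnitude, since $h_F(n,1)\ge1$. Always $c(n,F)=O(n^{f-k})$, so the exponent in (a) is optimal up to an additive constant. For example, the ratio $c(n,F)/h_F(n,1)$ is $O(n^{f-2})$ for every graph, and we attain $\Omega(n^{f-4})$. The exponent $k$ in (c) cannot be reached. Indeed, for $q=\delta n^k$ we have $h_F(n,q)=\Omega(n^f)=\Omega(q\,c(n,F))$ by the supersaturation theorem [4].

**The idea.** The extremal $k$-graph consists of $T_r(n-s)$ and $s$ dominating vertices that span $N\gg s$ edges. As in [7], we trade these $N$ edges for edges inside the parts. The new point is to design $F$ so that, after the trade, *every* vertex of every copy of $F$ is a dominating vertex or lies in a new edge. All copies then lie in a set of bounded size. We control the embeddings of $F$ through colourings of powers of $K_r$.

## 2. Preliminaries

### Quoted results

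Let $K_m^+$ be the $k$-graph obtained from $K_m$ by adding $k-2$ new vertices to each edge. A *homomorphism* is a vertex map sending each edge onto an edge.

**(T1)** For $m\ge k$ and large $n$, $T_m(n)$ is the unique extremal $k$-graph for $K_{m+1}^+$. This is Turán's theorem for $k=2$. For $k\ge3$ it is due to Pikhurko [11], building on [8].

**(T2)** If $F$ has a homomorphism to $K_{r+1}^+$, then every $F$-free $k$-graph with at least $e(T_r(n))-o(n^k)$ edges differs from a copy of $T_r(n)$ in $o(n^k)$ edges. For $F=K_{r+1}^+$ this is the stability theorem ([12] for $k=2$, and [11, Lemma 3] for $k\ge3$). The general case follows from [3] and the removal lemma, as in [11, Lemma 4].

**(T3)** Every $k$-partite $k$-graph has Turán number $o(n^k)$ (Erdős [3]).

**(T4)** Let $r\ge3$ and let $\Lambda$ be finite. Suppose $\psi:\mathbb Z_r^\Lambda\to\mathbb Z_r$ takes different values on any two vectors that differ in every coordinate. Then $\psi(z)=\pi(z_\lambda)$ for some $\lambda\in\Lambda$ and some permutation $\pi$ (Greenwell and Lovász [5]; see also [1]).

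### Parameters

We call $r>k$ *Case I* and $r=k=2$ *Case II*. Fix a small $\eta=\eta(k,r)\in(0,1)$. The constants in $O(s)$ and $O(\eta N)$ below depend only on $k$ and $r$, and not on $\eta$. Asymptotics in $n$ may depend on $F$.

**Lemma 2.** *There are $k$-graphs $J$ and $A$, with $v(J)\le v(A)=:w$, and an edge $e_0$ of $A$ that meets every other edge in at most one vertex, such that the following holds. Let $A^\circ$ be $A$ with the vertices of $e_0$ deleted. For arbitrarily large $s$:*

**(Y1)** *there is a unique extremal $J$-free $k$-graph $Y$ on $s$ vertices, and $N:=e(Y)$ satisfies $w\le s\le\eta N$;*

**(Y2)** *every $k$-graph on $s$ vertices with more than $\eta N$ edges contains three vertex-disjoint copies of $A^\circ$.*

*Proof. Case I.* Let $J=K_{k+1}^+$ and $Y=T_k(s)$. Fix an edge $\{y_1,\dots,y_k\}$ of $J$. Let $A$ consist of $k$ disjoint copies of $J$ and an edge $e_0$ containing the vertex $y_i$ of the $i$th copy, for each $i$. If $k=2$ and $r\ge4$, take $A=K_4$ instead.

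Deleting any vertex of $J$ makes it $k$-partite, so $A^\circ$ is $k$-partite. As $N=\Theta(s^k)$, the claims follow from (T1) and (T3).

We record three facts for Section 4. Both $J$ and $A$ are $r$-partite and have homomorphisms to $K_{r+1}^+$. The $k$-graph $A^\circ$ has an edge. Together with any one vertex of $e_0$, it spans a copy of $J$.

*Case II.* Fix an integer $D\ge1+116/\eta$. The *broom* is $K_{1,D-1}$ with one edge subdivided; it has $D+1$ vertices. Let $J$ be the disjoint union of a broom and eight edges. Let $A$ be the disjoint union of two brooms and eight edges, with an extra edge $e_0$ joining the centres of the brooms.

For large $s$ divisible by $D$, let $Y$ be a disjoint union of $s/D$ copies of $K_D$. It contains no broom, and $N=s(D-1)/2\ge58s/\eta$.

Let $G$ be a $J$-free graph on $s$ vertices. Suppose first that $G$ has no broom. A component with a vertex of degree at least $D$ is then a star. A component with a vertex of degree $D-1$ has exactly $D$ vertices. So $e(G)\le N$, with equality only if $G\cong Y$.

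If $G$ has a broom, then it has a vertex cover of size at most $D+15$. Since $J\subseteq K_{10,D+7}$, only $O_D(1)$ vertices outside the cover have ten or more neighbours. Hence $e(G)\le9s+O_D(1)<N$. This proves (Y1).

Finally, $A^\circ$ consists of ten disjoint edges and some isolated vertices. A graph on $s$ vertices without thirty disjoint edges has at most $58s\le\eta N$ edges. This proves (Y2). ∎

We may assume $\varepsilon<1$. Fix $s$ as in Lemma 2 with $\varepsilon(s-1)/k>d+w$. Put $(\Delta,\rho)=(1,1)$ in Case I and $(\Delta,\rho)=(2,3)$ in Case II, and let
$$M=\lceil N/(\rho r)\rceil+s .$$

### Markings

A *marking* of a set is a map to $\mathbb Z_r\cup\{*\}$. Vertices marked $*$ are *hubs*, and the elements of $\mathbb Z_r$ are *colours*. A $k$-set is

* *top* if it consists of hubs;
* *bad* if it has no hub and has two vertices of the same colour;
* *good* otherwise.

The *type* of a bad set is its multiset of colours. In a marked $k$-graph, a good set that is not an edge is *missing*.

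A marking of $n$ vertices with $j$ hubs has at most
$$g_j(n)=\binom nk-\binom{n-j}k-\binom jk+e(T_r(n-j))$$
good sets. For large $n$, equality holds exactly when the marking is *balanced*, meaning that the colour classes differ in size by at most one. In a balanced marking, turning one more vertex into a hub gains $\Omega(n^{k-1})$ good sets and loses $O(1)$. Hence, for some $\beta>0$,
$$g_s(n)-g_j(n)\ge\beta n^{k-1}\qquad(j<s).\tag{1}$$

Take a balanced marking of $n$ vertices with $s$ hubs. Let $B_n$ be the $k$-graph of all its good sets, and let $H_n$ be $B_n$ together with a copy of $Y$ on the hubs. Thus $e(H_n)=g_s(n)+N$.

Suppose $F$ has a marking and a vertex set $U$ such that $U$ contains all hubs and all bad edges, and every edge not inside $U$ has at most one vertex in $U$. We then call the marked $k$-graph $F[U]$ a *pattern* of $F$. Permuting the colours of a pattern gives another pattern. Copies of patterns are always required to preserve the marking.

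A *kind* is a map $\kappa:\mathbb Z_r\to\mathbb Z_r^{k-1}$ such that the $k$-tuple $(c,\kappa(c))$ has a repeated entry for every colour $c$.

## 3. Reduction to a finite construction

The next proposition is proved in Sections 4 and 5. Properties (F2)–(F6) supply embeddings of $F$, while (R1)–(R3) restrict them.

**Proposition 3.** *There is a $k$-graph $F$ with the following properties.*

**(F1)** $F$ has a homomorphism to $K_{r+1}^+$.

**(F2)** For any kinds $\kappa_0,\dots,\kappa_s$, there is a marking of $F$ with hubs $a_0,\dots,a_s$ and no bad edge, such that the following holds. The sets $e\setminus\{a_j\}$, over all $j$ and all edges $e\ni a_j$, are pairwise disjoint and contain no hub. Each of them, suitably ordered, is coloured by a tuple in the image of the corresponding $\kappa_j$.

**(F3)** For each bad type, some matching of edges of that type is a pattern. It has at most $M+O(s)$ edges if the type is monochromatic, and $s+1$ edges otherwise.

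**(F4)** In Case I, any two distinct intersecting bad edges together with $s$ isolated hubs form a pattern. In Case II, a monochromatic $K_{1,3}$ together with $s$ isolated hubs is a pattern.

**(F5)** $J$, with all vertices hubs, is a pattern. So is $A$, with hubs on $A^\circ$ and any bad colouring of $e_0$.

**(F6)** $F$ has a marking with $s$ hubs and no top edge in which the bad edges cover all non-hubs. The components formed by the bad edges, called *tiles*, are monochromatic. They are single edges in Case I, and paths on two or three vertices in Case II. There are at most $(1-1/r)M+O(s)$ tiles of each colour.

**(R1)** No marking of $F$ has both of these properties: there is no bad edge, and the hubs induce a $k$-graph that embeds in $Y$.

**(R2)** Suppose a marking of $F$ has at most $s$ hubs and no top edge. Suppose all bad edges are monochromatic, each vertex lies in at most $\Delta$ of them, and no colour has $M+1$ disjoint bad edges. Then every non-hub lies in a bad edge.

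**(R3)** If a marking of $F$ has $j$ hubs, $b$ bad edges and no top edge, then $j+kb\ge s-1$.

For the rest of this section, fix such an $F$, put $f=v(F)$, and let $n$ be large.

**Lemma 4.** *There is $\gamma=\gamma(F)>0$ with the following property. Let $G$ be a marked $n$-vertex $k$-graph with at most $\gamma n^k$ missing sets and with all colour classes of size at least $n/(2r)$. Suppose $G$ contains a copy of a pattern $F[U]$ in which every vertex lies in at most $\gamma n^{k-1}$ missing sets. Then $G$ contains $\Omega(n^{f-|U|})$ copies of $F$.*

*Proof.* Use the marking of $F$ that defines the pattern. Map each vertex outside $U$ independently to a uniformly random vertex of its colour. Every edge not inside $U$ is good and has at most one vertex in $U$. So its image is missing with probability at most $k!(2r)^k\gamma$. The map is injective with probability $1-o(1)$. For small $\gamma$, at least half of these maps are therefore embeddings. ∎

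**Lemma 5.** *Every $F$-free $n$-vertex $k$-graph $G$ with $e(G)\ge g_s(n)$ has a marking with exactly $s$ hubs, colour classes of size at least $n/(2r)$, and at most $\gamma n^{k-1}$ missing sets.*

*Proof.* Take a marking without hubs that minimises the number of bad edges. By (F1) and (T2), there are $o(n^k)$ bad edges. Since $e(G)\ge e(T_r(n))$, there are $o(n^k)$ missing sets, and each colour class has size $(1/r+o(1))n$.

Let $\theta>0$ be small in terms of $F$. Let $X$ be the set of vertices lying in at least $\theta n^{k-1}$ bad edges. By minimality, each $x\in X$ would still lie in that many bad edges if it were recoloured with any colour $c$. By pigeonhole, there is a kind $\kappa_x$ such that, for every $c$, at least $\theta r^{1-k}n^{k-1}$ tuples coloured $\kappa_x(c)$ form an edge with $x$.

Suppose $X$ contains distinct vertices $x_0,\dots,x_s$. Apply (F2) to their kinds. Map $a_j$ to $x_j$, and map the other vertices of $F$ independently and uniformly into their colour classes. The edges through the $a_j$ are mapped to edges independently, each with probability at least $\theta r^{1-k}$. With probability $1-o(1)$, the map is injective and sends all other edges to edges. So $F\subseteq G$, a contradiction. Hence $|X|\le s$.

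Turn the vertices of $X$ into hubs. Let $b$ and $\mu=o(n^k)$ be the new numbers of bad edges and missing sets. Let $Z$ be the set of non-hubs lying in more than $\gamma n^{k-1}$ missing sets, so that $|Z|\gamma n^{k-1}\le k\mu$.

By (F3) and Lemma 4, the bad edges avoiding $Z$ have matching number at most some $C=C(F)$. Every non-hub lies in fewer than $\theta n^{k-1}$ bad edges. For $\theta\le\gamma/(2k)$ we get
$$b\le(|Z|+kC)\theta n^{k-1}\le\mu/2+kC\theta n^{k-1}.$$
Consequently
$$g_s(n)\le e(G)\le g_{|X|}(n)+\binom sk+kC\theta n^{k-1}-\mu/2 .$$
Take $\theta$ with $kC\theta<\min(\beta/2,\gamma/4)$. Then (1) gives $|X|=s$, and it follows that $\mu\le\gamma n^{k-1}$. ∎

**Lemma 6.** *$H_n$ is the unique extremal $k$-graph for $F$.*

*Proof.* An embedding of $F$ in $H_n$ would pull back to a marking forbidden by (R1). So $H_n$ is $F$-free.

Let $G$ be $F$-free with $e(G)\ge g_s(n)+N$, and mark it as in Lemma 5. By Lemma 4, $G$ contains no pattern. Let $y$, $b$ and $\mu$ be the numbers of top edges, bad edges and missing sets. Then
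$$y+b-\mu\ge N.\tag{2}$$
By (F5) the hubs span no copy of $J$, so $y\le N$. By (F4) every vertex lies in at most $\Delta\le2$ bad edges.

*Suppose $y>\eta N$.* By (Y2), fix three disjoint copies of $A^\circ$ among the hubs. By (F5), for each bad edge and each of these copies, some missing set has one vertex in the bad edge and $k-1$ vertices in the copy. A missing set arises in this way at most twice, so $\mu\ge3b/2$.

Now (2) forces $b=\mu=0$ and $y=N$. The hubs induce $Y$ by (Y1). The marking has $g_s(n)$ good sets, so it is balanced. Thus $G\cong H_n$.

*Suppose $y\le\eta N$.* Let $G_c$ be the $k$-graph of monochromatic edges of colour $c$, and let $\nu_c$ be its matching number. By (F3), $\nu_c\le M+O(s)$.

In Case I the bad edges form a matching. So $e(G_c)=\nu_c$, and by (F3) only $O(s)$ bad edges are not monochromatic. In Case II all bad edges are monochromatic, and $G_c$ is a disjoint union of paths and cycles. If $o_c$ of these are odd cycles, then
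$$e(G_c)\le2\nu_c+o_c\le3\nu_c .$$

In both cases $e(G_c)\le N/r+O(\eta N)$ for every $c$. Comparing with (2), we obtain
$$\mu=O(\eta N),\qquad e(G_c)\ge N/r-O(\eta N)=\rho M-O(\eta N)\quad\text{for every }c.$$
So $G_c$ has at least $M-O(\eta N)$ components that are single edges (Case I) or odd cycles (Case II). Discard those that meet a missing set. At least $M-O(\eta N)$ remain.

Since $M\ge N/(3r)$ and $\eta$ is small, this exceeds the number of tiles of colour $c$ in (F6). Map the hubs of that marking to the hubs of $G$, and embed the tiles in distinct remaining components of their colours. Every other edge of $F$ is mapped to a good set meeting a remaining component, and such a set is an edge of $G$. Thus $F\subseteq G$, a contradiction. ∎

**Proof of Theorem 1.** The $k$-graph $H_n$ differs from $T_r(n)$ in $O(n^{k-1})$ edges. So Lemma 6 and (T2) show that $F$ is stable. Since $T_r(n-s)$ is $F$-free, $F$ is not $r$-partite. For $k=2$, (F1) then gives $\chi(F)=r+1$. Also $f>s>d+w$.

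(a) Add a non-edge to $H_n$. If it is top, the hubs now span a copy of $J$. If it is bad, it forms a copy of $A$ together with a copy of $A^\circ$ in $Y$, which exists by (Y2). No set is missing, so (F5) and Lemma 4 give $\Omega(n^{f-w})$ copies of $F$.

(b) In each colour class of $B_n$, choose $M$ disjoint $k$-sets (Case I) or $M$ disjoint triangles (Case II). These supply $\rho rM\ge N+s$ potential edges. For $q\le s$, add any $N+q$ of them to $B_n$. The result has $\mathrm{ex}(n,F)+q$ edges.

Every embedding of $F$ in it pulls back to a marking as in (R2). So the image consists of hubs and vertices of added edges. There are at most $(s+k(N+s))^f$ such embeddings.

(c) Add to $B_n$ a uniformly random family of $N+q$ of its $\Theta(n^k)$ bad sets. Put $p=q/n^k$, so that $1/n\le p^{1/k}\le 1$.

An embedding of $F$ induces a marking with no top edge. Fix such a marking, with $j$ hubs and $b$ bad edges. The expected number of embeddings inducing it is
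$$O(n^{f-j}p^b)=O\big(n^fp^{(j+kb)/k}\big).$$
There are boundedly many markings, so (R3) gives
$$h_F(n,q)=O\big(n^fp^{(s-1)/k}\big)=O\big(n^{f-\varepsilon(s-1)/k}\big)=o(n^{f-w-d}).$$
Together with (a), this proves (c). ∎

## 4. Proof of Proposition 3 when $r>k$

### Construction

Take vertex-disjoint copies of the following marked $k$-graphs, called *gadgets*:

1. $J$, with all vertices hubs;
2. for each bad colouring of $e_0$, a copy of $A$ with that colouring and with hubs on $A^\circ$;
3. for each coloured pair of distinct intersecting bad edges, up to isomorphism, that pair together with $s$ isolated hubs;
4. for each non-monochromatic bad type, a matching of $s+1$ edges of that type;
5. a matching of $M+s+1$ edges, with all vertices of colour $0$;
6. a set of $s$ isolated hubs.

Let $I$ index the gadgets, and let $p\in I$ now denote the index of the last one. Let $K$ be the set of kinds, and put $\Lambda=I\sqcup K$. The size of $\Lambda$ depends only on $k$ and $r$. Put $Q=K_{r+1}^+$.

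Every vertex $v$ of $F$ will have a *label* $\ell(v)\in(\mathbb Z_r\cup\{*\})^\Lambda$ and a *tag* in $V(Q)$. Each coordinate of the labels is thus a marking of $F$. Every vertex will either be *global* or belong to one of $s+1$ *cells*.

**Gadget vertices** are global. On gadget $i$, coordinate $i$ is the given marking. All other coordinates equal one fixed $r$-colouring of the gadget with no bad edge. For the gadget in item 5, choose this colouring to be balanced, by using the colours cyclically. The tags are given by a homomorphism from the gadget to $Q$.

**Cells.** For $0\le j\le s$, cell $j$ contains the following.

* A *frame* $C_j$. It has $r+1$ vertices with label $z$ and tag $u$, for each $(z,u)\in\mathbb Z_r^\Lambda\times V(Q)$.
* An *apex* $a_j$, whose label is $0$ on $I$ and $*$ on $K$.
* Disjoint $(k-1)$-tuples of new vertices, called *petals*: two petals $P_c,P'_c$ for each $c\in\mathbb Z_r$, and one further petal $P$.

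Each petal forms an edge with $a_j$. The tags map all these edges onto one edge of $Q$. In a coordinate $\kappa\in K$, colour $P_c$ and $P_c'$ by $\kappa(c)$, and colour $P$ by $\kappa(0)$. In a coordinate $i\in I$, give each petal $k-1$ distinct nonzero colours, with $c$ occurring on both $P_c$ and $P'_c$ when $c\ne0$. There is one exception: in coordinate $p$, all vertices of $P$ have colour $0$.

**Partners.** Consider each vertex $v$ defined so far, other than the vertices of gadget $p$, the apexes, and the vertices of the petals $P$. Add new vertices $v^1,\dots,v^{k-1}$ forming an edge with $v$. Set
$$\ell(v^m)_p=\ell(v)_p,\qquad \ell(v^m)_\lambda=\ell(v)_\lambda+m\quad(\lambda\ne p),$$
where $*$ is read as $0$. Choose their tags so that this edge maps onto an edge of $Q$. The partners are global if $v$ is, and otherwise belong to the cell of $v$.

**Anchor edges.** For each $j$, let $v$ be any non-apex vertex that is global or in cell $j$. Let $W$ be any $(k-1)$-subset of $C_j\setminus\{v\}$. Add the edge $W\cup\{v\}$ if its tags form an edge of $Q$ and, in every coordinate, its entries other than $*$ are distinct.

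### Properties (F1)–(F6)

The tags give (F1).

Global labels are constant on $K$, and each edge meets at most one cell. Given kinds $\kappa_0,\dots,\kappa_s$, mark cell $j$ by coordinate $\kappa_j$, and mark the global vertices by any coordinate in $K$. Each edge is then marked according to a single coordinate in $K$, so none is bad. The hubs are the apexes, which lie only in their petal edges. This gives (F2).

In a coordinate $i\in I\setminus\{p\}$, the hubs and bad edges are exactly those of gadget $i$. Every edge not belonging to that gadget has at most one vertex in it. So the gadget is a pattern, which gives (F3)–(F5).

In coordinate $p$ there are $s$ hubs and no top edge. The bad edges are the partner edges and the edges $\{a_j\}\cup P$. They are monochromatic and partition the non-hubs. The gadget in item 5 gives rise to at most $\lceil k(M+s+1)/r\rceil$ tiles of each colour, and there are $O(s)$ other tiles. Since $k\le r-1$, (F6) follows.

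### Properties (R1)–(R3)

Let $\varphi$ be any marking of $F$. Call a cell *clean* if it has no hub and the bad edges meeting it are pairwise disjoint.

**Lemma 7.** *Suppose cell $j$ is clean. Then there are $i\in I$ and a permutation $\pi$ of $\mathbb Z_r$ such that every non-hub $v$ that is global or in cell $j$ satisfies $\ell(v)_i\ne*$ and $\varphi(v)=\pi(\ell(v)_i)$.*

*Proof.* For each $(z,u)$, choose two vertices of $C_j$ with label $z$, tag $u$ and the same colour. Call this colour $\psi(z,u)$.

Call two vectors *opposite* if they differ in every coordinate. Call two distinct tags *adjacent* if they lie in a common edge of $Q$. A *completion* of a label is obtained by replacing each $*$ by a colour.

Let $v$ be a non-hub, non-apex vertex that is global or in cell $j$. Let $u$ be its tag and $z$ a completion of its label. We claim that
$$\varphi(v)\ne\psi(z',u')\quad\text{whenever $z'$ is opposite to $z$ and $u'$ is adjacent to $u$.}\tag{3}$$
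To see this, extend $z,z'$ to $k$ pairwise opposite vectors, and extend $u,u'$ to an edge of $Q$. This gives two anchor edges through $v$, one through each of the two vertices chosen for $(z',u')$. If (3) failed, both would be bad, and the cell would not be clean.

In particular, $\psi(z,u)\neq\psi(z',u')$ whenever $z,z'$ are opposite and $u,u'$ are adjacent.

Let $Q_0$ be the set of $r+1$ original vertices of $Q$. Fix $z$, and consider the array $(z+c\mathbf 1,u)$ with rows $c\in\mathbb Z_r$ and columns $u\in Q_0$. Two entries in different rows and different columns have different colours under $\psi$. So each colour class lies in a row or in a column. There are $r$ colours and $r(r+1)$ entries, so the colour classes are exactly the rows.

Thus $\psi(z):=\psi(z,u)$ does not depend on $u\in Q_0$. By (T4), $\psi(z)=\pi(z_\lambda)$ for some $\lambda\in\Lambda$ and some permutation $\pi$.

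Every tag is adjacent to a vertex of $Q_0$. Apply (3) with $z'=z+c\mathbf 1$ for all $c\ne0$. This gives $\varphi(v)=\pi(z_\lambda)$ for every completion $z$ of $\ell(v)$. Hence $\ell(v)_\lambda\ne*$ and $\varphi(v)=\pi(\ell(v)_\lambda)$.

Finally, write $\varphi(a_j)=\pi(c)$. If $\lambda\in K$, or if $\lambda\in I$ and $c\ne0$, then both $\{a_j\}\cup P_c$ and $\{a_j\}\cup P'_c$ are bad. This is impossible, so $\lambda\in I$ and $c=0$. ∎

Call $i$ the *mode* of the clean cell. By the lemma, every hub of gadget $i$ is a hub of $\varphi$. Every bad edge of gadget $i$ either contains a hub of $\varphi$ or is bad under $\varphi$, with its colours permuted by $\pi$.

**(R1).** A marking with the two stated properties has at most $s$ hubs, so some cell is clean. A mode from item 1 or 2 puts a copy of $J$ among the hubs, but $Y$ is $J$-free. A mode from item 3, 4 or 5 requires at least $s+1$ hubs. In mode $p$, the hubs are exactly the vertices of gadget $p$, and the tiles in the clean cell are bad. Each possibility is a contradiction.

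**(R2).** Here every cell without a hub is clean, and there is such a cell. We check its possible modes.

* Items 1 and 2 give a top edge.
* Item 3 uses all $s$ hubs and leaves two intersecting bad edges.
* Item 4 leaves a non-monochromatic bad edge.
* Item 5 leaves $M+1$ disjoint bad edges of one colour.

So every clean cell has mode $p$, and the hubs are exactly the vertices of gadget $p$. Hence all cells are clean and have mode $p$. Each tile is global or lies in one cell, so every tile is bad. The tiles cover all non-hubs.

**(R3).** Suppose $j+kb\le s-2$. Then some cell meets no hub and no bad edge, and so is clean. Modes from items 1 and 2 give a top edge. Items 3 and 6 give $j\ge s$. Items 4 and 5 give $j+b\ge s+1$. Each is a contradiction. ∎

## 5. Proof of Proposition 3 when $r=k=2$

Statement (T4) fails for two colours, so we use a direct construction.

Labels are now words in $\{0,1,*\}^5$. The *complement* $\bar z$ exchanges $0$ and $1$ and fixes $*$. For $z\in\{0,1\}^5$, let $z^{(i)}$ be $z$ with coordinate $i$ flipped. Two labels are *opposite* if they differ in every coordinate where neither has $*$.

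### Construction

Take the following vertex-disjoint pieces.

1. A *frame*, with $s+5$ vertices of each label $z\in\{0,1\}^5$.
2. A copy of $J$. The two bipartition classes of its broom have labels `1111*` and `0000*`. There are eight complementary pairs of labels whose only $*$ is in coordinate 5. Use one pair on the ends of each of the eight single edges.
3. A copy of $A$. The two bipartition classes of its large component have labels `111*0` and `000*1`, except that the ends of $e_0$ have `11100` and `00001` respectively. Label the eight single edges as in item 2, but with the $*$ in coordinate 4.
4. For each $z\in\{0,1\}^5$ with $z_2=0$, a matching of $s+1$ edges whose ends have labels $z$ and $\overline{z^{(2)}}$. For $z=$ `00000`, take $M+s+1$ edges instead, and call these the *large matching*.
5. *Apexes* $a_1,\dots,a_s$ with label `*0000`. Each has its own six neighbours, called its *leaves*: three with label `01111` and three with label `11111`. A further apex $a_0$ has label `*1000`, and has $s+3$ leaves of each of the labels `00111` and `10111`.
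6. A vertex $u_0$ with label `00*00`, and vertices $u_1,\dots,u_{s-1}$ with label `10*11`.

Add the edge $a_0u_1$.

Join each vertex $v$ in items 1–5 to a new *partner*. Its label agrees with that of $v$ in coordinate 3 and is complementary in the other coordinates, where $*$ is first read as $0$. Partners are distinct, except in the large matching. There we pair up vertices with equal labels, leaving at most one of each label unpaired, and each pair shares one partner.

Finally, join every non-apex vertex to every frame vertex with an opposite label.

### Properties (F1)–(F6)

The five coordinates give the following markings.

| Coordinate | Hubs | Bad edges |
|---|---|---|
| 1 | $a_0,\dots,a_s$ | none |
| 2 | none | the edges of item 4, all of colour 0 |
| 3 | $u_0,\dots,u_{s-1}$ | the partner edges |
| 4 | $V(A^\circ)$ | $e_0$ |
| 5 | $V(J)$ | none |

The apexes are pairwise non-adjacent and have disjoint neighbourhoods. The only kind is $\kappa(c)=c$. So coordinate 1 gives (F1) and (F2). Recolouring $a_1$ with $0$ in this marking creates exactly three bad edges, which gives (F4).

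Coordinate 2 gives (F3), and coordinates 4 and 5 give (F5).

In coordinate 3, the large matching gives rise to $\lceil(M+s+1)/2\rceil$ tiles of each colour. There are $O(s)$ other tiles, since $v(J),v(A)\le s$. This gives (F6).

### Properties (R1)–(R3)

Let $\varphi$ be a marking that violates (R1), satisfies the hypotheses of (R2), or violates (R3). In each case it has at most $s$ hubs.

For each $z\in\{0,1\}^5$ we can choose three frame vertices with label $z$ and a common colour $\psi(z)$, such that no vertex is joined to all three by bad edges. In the first two cases this holds because at least five of these vertices are non-hubs and every vertex lies in at most two bad edges. In the third case, at least five of them are non-hubs lying in no bad edge.

Let $v$ be a non-hub, non-apex vertex, and let $z$ be a completion of its label. Then $v$ is adjacent to the three vertices chosen for $\bar z$, so $\varphi(v)\neq\psi(\bar z)$. Applying this first to the chosen vertices themselves, we get
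$$\psi(\bar z)=1-\psi(z)\qquad\text{and}\qquad\varphi(v)=\psi(z).\tag{4}$$

Call a label with exactly one $*$ *active* if $\psi$ differs on its two completions. A label is active exactly when its complement is. From (4) we obtain three facts.

* **(i)** A non-apex vertex with an active label is a hub.
* **(ii)** If `*0000` is active, then for each $i\ge1$, either $a_i$ or one of its leaves is a hub, or $a_i$ lies in at least three bad edges.
* **(iii)** If `*1000` is active, then $a_0$ is a hub or lies in at least three bad edges.

For (iii), note that at least three leaves of $a_0$ of each label are non-hubs.

**(R1).** Suppose there is no bad edge and the graph induced by the hubs embeds in $Y$.

Each matching in item 4 has an edge with no hub. By (4), $\psi$ does not depend on coordinate 2. Likewise, the partner edges of the frame show that $\psi$ does not depend on coordinate 3.

So `*0000` and `*1000` are both active or both inactive. If both were active, (ii) and (iii) would give $s+1$ hubs. Hence both are inactive.

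The label `1111*` is inactive, since otherwise the hubs contain a broom by (i).

Suppose `111*0` is active. By (i), all vertices of the large component of $A$ outside $e_0$ are hubs. Moreover $\psi(11100)=\psi(00001)$ by (4). As $e_0$ is not bad, one of its ends is a hub. Again the hubs contain a broom. So `111*0` is inactive too.

Therefore
$$\psi(00000)=\psi(10000)=\psi(11100)=\psi(11110)=\psi(11111),$$
which contradicts (4).

**A common step for (R2) and (R3).** Now there is no top edge. By (i), the single edges in items 2 and 3 show that $\psi$ does not depend on coordinates 4 and 5. We write it as a function of the first three coordinates.

If $\psi(000)=\psi(101)$, the large matching contains $M+1$ disjoint bad edges of one colour. This is excluded in both cases, as $M\ge s$. After exchanging the colours if necessary, we therefore have
$$\psi(000)=\psi(010)=0,\qquad\psi(101)=1 .$$

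**(R3).** If $\psi(100)=1$, then (ii) gives $j+b\ge s$. If $\psi(100)=0$, then `10*11` is active, so $j\ge s-1$ by (i). Both contradict $j+kb\le s-2$.

**(R2).** No vertex lies in three bad edges. If $\psi(110)=1$, then $a_0$ is a hub by (iii). If $\psi(110)=0$, then $\psi(001)=1$, and $u_0$ is a hub by (i). In either case, $\psi(100)=1$ would give $s$ further hubs by (ii), which is too many.

So $\psi(100)=0$, and $u_1,\dots,u_{s-1}$ are hubs. Since $a_0u_1$ is not a top edge, $a_0$ is not a hub. Hence $\psi(110)=0$ and $u_0$ is a hub.

It follows that $\psi(z)=z_3$ for all $z$, and that the hubs are exactly $u_0,\dots,u_{s-1}$. All leaves have colour $1$, so every apex has colour $0$. Thus $\varphi$ is the marking given by coordinate 3, in which every non-hub lies in a bad edge. ∎

This completes the proof of Proposition 3, and hence of Theorem 1.
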